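\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\OO{\mathcal{O}} \def\PP{\mathbb{P}} \def\HH{\mathbb{H}} \def\MM{\mathbb{M}}
\def\Sc{\mathcal{S}} \def\Ic{\mathcal{I}} \def\Kc{\mathcal{K}} \def\Hc{\mathcal{H}}
\def\Ac{\mathcal{A}} \def\Ec{\mathcal{E}} \def\Gc{\mathcal{G}} \def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}} \def\Rc{\mathcal{R}} \def\Lc{\mathcal{L}} \def\Hs{\mathsf{H}}
\def\mm{\mathfrak{m}} \def\nn{\mathfrak{n}} \def\af{\mathfrak{a}} \def\ef{\mathfrak{e}}
\DeclareMathOperator{\Sym}{Sym} \DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\indeg}{indeg} \DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker} \DeclareMathOperator{\tors}{tors}

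\begin{document}

\title[The symmetric algebra beyond finite base loci]{The symmetric algebra and its extraneous factors beyond finite base loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation of a rational hypersurface can be extracted from a matrix of linear syzygies. Bus\'e, Chardin and Jouanolou found the extraneous factor and the optimal degree of this method for a finite base locus which is locally an almost complete intersection. We remove both hypotheses. First, for every base locus and in every characteristic, we factor the gcd of the largest non-zero minors of the matrix, from an explicit degree that never exceeds the classical one. Then, for base loci with isolated singularities in characteristic zero, we show that the extraneous factor is constant from that degree on and is a product of local terms, not always linear. Finally, we prove that the degree bound is optimal and that the stabilization can fail along a multiple line.
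\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field, $n\geq 2$, and $A:=k[X_1,\ldots,X_n]$ and $B:=k[T_0,\ldots,T_n]$ are standard graded. We put $\mm:=A_+$ and $\PP:=\Proj(A)$. We consider forms $f_0,\ldots,f_n\in A$ of degree $d\geq 1$ such that
$$\lambda:\PP\dashrightarrow\PP^n,\qquad x\mapsto(f_0(x):\cdots:f_n(x))$$
is generically finite onto a hypersurface $\Hc$, with irreducible equation $H$. The ideal $I:=(f_0,\ldots,f_n)$ defines the base scheme $X$; its saturation is written $I_X$ and its sheaf $\Ic$. The closure $\Gamma$ of the graph of $\lambda$ lies in the scheme $V\subseteq\PP\times\PP^n$ defined by $\Sc:=\Sym_A(I)$, and the two agree wherever $X$ is locally a complete intersection. The second projection is denoted by $\pi$.

The $B$-module $\Sc_\nu$ is the cokernel of a matrix $\MM_\nu$ of linear forms. Its columns are the elements $\sum a_iT_i\in A_\nu\otimes_kB$, where $(a_0,\ldots,a_n)$ runs over a basis of the syzygies of the $f_i$ with coefficients of degree $\nu$. For a finitely generated graded $B$-module $M$, let $\Delta(M)$ be the gcd of the non-zero minors of largest size of a presentation matrix. It is defined up to a scalar, and it generates the MacRae invariant of $M$ when $M$ is a torsion module.

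For a closed point $x\in X$, with local ring $(R,\nn)$ on $\PP$, let $\beta_x$ be the minimal number of generators of $\Ic_x$. If $\beta_x=n$, the kernel of $B_1\to\Ic_x/\nn\Ic_x$ is spanned by a linear form $L_x$. If $x$ is isolated in $X$, then $d_x$ and $e_x$ are the colength and the Hilbert--Samuel multiplicity of $\Ic_x$. Our starting point is the following result of Bus\'e, Chardin and Jouanolou, which builds on \cite{BuJo,BC}.

\begin{thm}[\cite{BCJ}]\label{old}
Suppose that $X$ is finite and that $\beta_x\leq n$ for all $x\in X$. Set $\eta:=(n-1)(d-1)-\indeg(I_X)$. The MacRae invariant of $\Sc_\nu$ is generated by
$H^{\deg(\lambda)}\prod_{\beta_x=n}L_x^{e_x-d_x}$
if and only if $\nu\geq\eta$.
\end{thm}

Less is known outside this setting. For $\dim X=1$, Chardin \cite[Proposition 6]{Ch} gives the bound $(n-1)(d-1)$ under restrictions on the $\beta_x$ and on the curve part of $X$. Fibers of certain multigraded maps with a base curve are studied in \cite{BBCY}. For surfaces with arbitrary isolated base points, Chen and Wang \cite{CW} avoid extraneous factors by changing the matrix: they take the coefficients of the syzygies in an auxiliary ideal. Here we keep the matrix $\MM_\nu$ and let $X$ be arbitrary.

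Let $I^*$ be the ideal generated by the forms of $I_X$ that have multiplicity at least $\dim Y+1$ along each irreducible component $Y$ of $X$. Set
$$\varepsilon^*:=\min\{d,\indeg(I^*)\},\qquad \eta^*:=(n-1)(d-1)-\varepsilon^*.$$
Thus $\eta^*\leq\eta$, with equality when $X$ is finite. For each closed point $x\in X$ we also set
$$N_x:=H^0_\nn(\Sym_R(\Ic_x)),\qquad G_x:=\Delta(N_x),\qquad \rho_x:=\rank_B(N_x).$$
Here $N_x$ is a finitely generated graded $B$-module via $T_i\mapsto f_i/l^d$, for a linear form $l$ not vanishing at $x$.

\begin{thm}\label{A}
For every base locus $X$ and every $\nu\geq\eta^*$,
$$\Delta(\Sc_\nu)=H^{\deg(\lambda)}\prod_Z G_{Z,\nu}.$$
The product is over the connected components $Z$ of $X$, and $G_{Z,\nu}$ is the form given in \eqref{GZ} by Koszul cohomology with support in $Z$. If $Z$ is a point $x$, then $G_{Z,\nu}=G_x$. Moreover, at each point of $\Hc$ the rank of $\MM_\nu$ drops by at least $\deg(\lambda)$ from its generic value.
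\end{thm}

The extraneous factor stabilizes in the same degree when the finiteness of $X$ is replaced by the finiteness of its singular locus.

\begin{thm}\label{B}
Assume one of the following.
\begin{itemize}
\item[(a)] The field $k$ has characteristic zero and the scheme $X$ has finitely many singular points. We then set $a:=0$.
\item[(b)] $\dim X\leq1$ and $X$ is locally a complete intersection outside a finite set. Let $C$ be its unmixed one-dimensional part, and let $a\geq0$ be the least integer such that $H^0(\OO_C(-t))=0$ for all $t>a$. (So $a=0$ if $C$ is reduced or empty.)
\end{itemize}
Let $\nu\geq\max\{\eta^*,(n-1)(d-1)-d+a\}$; for $a=0$ this reads $\nu\geq\eta^*$. Then
$$\Delta(\Sc_\nu)=H^{\deg(\lambda)}\prod_{\beta_x\geq n}G_x\qquad\text{and}\qquad\rank_B(\Sc_\nu)=\sum_{\beta_x=n+1}\rho_x .$$
In particular, $\Sc_\nu$ is a torsion module if and only if $\beta_x\leq n$ for all $x$. In that case each $G_x$ in the product is a positive power of $L_x$.
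\end{thm}

The factors $G_x$ are described in Proposition \ref{local}. For curves that are generically complete intersections, case (b) lifts the restrictions of \cite{Ch} on the $\beta_x$, as suggested in \cite[Remark 7]{Ch}; the condition on $C$ in that paper is $a\leq d$.

Both theorems are sharp. For smooth $X$ as in Theorem \ref{B} with $\indeg(I^*)<d$, even the divisibility by $H^{\deg(\lambda)}$ fails in degree $\eta^*-1$ (Proposition \ref{opt}). Along a multiple line, an extraneous factor can persist up to a degree quadratic in $d$ and then disappear (Proposition \ref{line}). So Theorem \ref{B}(a) cannot be extended to all base loci, or even to all local complete intersections. We also settle the expectation in \cite[Remark 4]{BCJ} on the rank of $\MM_{\eta-1}$ (Proposition \ref{below}).

The comparison of Koszul spectral sequences used below is classical in elimination theory; see \cite{BuJo}. A counterpart for Bezoutian matrices of the divisibility in Theorem \ref{A} is in \cite{BEM}. Case (a) relies on a vanishing theorem of Ein, H\`a and Lazarsfeld \cite{EHL}. The multiplicity $\dim Y+1$ is the one that occurs in the Cayley--Bacharach theorems of Ein and Lazarsfeld \cite{EL}.

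Theorems \ref{A} and \ref{B} are proved in Sections \ref{kos} and \ref{stab}. Section \ref{loc} treats the local factors, and Section \ref{sharp} the questions of optimality.

\section{Link with a Koszul complex}\label{kos}

Let $D$ be a $k$-algebra and $t_1,\ldots,t_n\in D$. A subscript $D$ denotes base change, $B$-modules being specialized at $T=(1,t_1,\ldots,t_n)$. Put $g_i:=f_i-t_if_0$ and $Q:=A_D/(g_1,\ldots,g_n)$. One has $bf_0=\sum c_ig_i$ exactly when $(b+\sum c_it_i,-c_1,\ldots,-c_n)$ is a syzygy of the $f_i$. Since $D$ is flat over $k$, multiplication by $f_0$ gives an exact sequence
\begin{equation}\label{seq}
0\to(\Sc_\nu)_D\to Q_{\nu+d}\to(A/I)_{\nu+d}\otimes_kD\to0 .
\end{equation}
In the same way, $\Ic_D/(g)$ is locally isomorphic to $\OO_{V_D}$, and its module of sections supported over a closed point $x\in X$ is isomorphic to $(N_x)_D$.

Our main case is the following. Fix an irreducible form $P\in B$, and let $D$ be the discrete valuation ring of $\PP^n$ at the generic point of $\{P=0\}$. Number the variables so that $T_0$ does not vanish there, and take $t_i=T_i/T_0$. By the Smith normal form, the exponent of $P$ in $\Delta(M)$ is the length of $\tors(M_D)$. The last term of \eqref{seq} is free, so $(\Sc_\nu)_D$ and $Q_{\nu+d}$ have the same torsion.

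The set $\Gamma\cap(X\times\PP^n)$ has dimension at most $n-2$, hence $\Gamma_D$ does not meet $X_D$. This has two consequences.
\begin{itemize}
\item The zero scheme of $g$ in $\PP_D$ is the disjoint union of $\Gamma_D$ and a scheme supported on $X_D$. If $P\neq H$, then $\Gamma_D$ is empty. If $P=H$, it is the spectrum of $k(\Gamma)$, a vector space of dimension $\deg(\lambda)$ over the residue field of $D$.
\item The $g_i$ generate $\Ic_D$ over the points where $X$ is locally a complete intersection, because $V=\Gamma$ there.
\end{itemize}

In the next two statements, $D$ is either $k$ or such a valuation ring. We let $h_1,\ldots,h_s$ be arbitrary elements of $I_d\otimes_kD$, and $\Kc$ their Koszul complex on $\PP_D$, with $\Kc_p=\bigwedge^p(\OO(-d)^s)$. Hypercohomology is written $\HH$.

\begin{prop}\label{key}
The natural map $(A_D/(h))_\mu\to\HH^0(\Kc(\mu))$ is bijective for $\mu\geq\eta^*+d$. If $s<n$, it is bijective for $\mu\geq(n-1)(d-1)$.
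\end{prop}

\begin{proof}
In both cases $\mu\geq(n-1)(d-1)$. So $H^q(\Kc_p(\mu))=0$ for $q>0$, unless $q=n-1$ and $p\geq n$. The hypercohomology spectral sequence yields an exact sequence
$$H^{n-1}(\Kc_n(\mu))\xrightarrow{\ \tau\ }(A_D/(h))_\mu\to\HH^0(\Kc(\mu))\to0,$$
which settles the case $s<n$. The source of $\tau$ is the sum of the corresponding modules for the Koszul subcomplexes on $n$ of the $h_i$. It therefore suffices to prove that $\tau=0$ when $s=n$. This amounts to the surjectivity of the map
\begin{equation}\label{edge}
\HH^{-1}(\Kc(\mu))\to H^{n-1}(\Kc_n(\mu))
\end{equation}
induced by the projection of $\Kc$ onto its last term.

Set $e:=n(d-1)-\mu$, so that $e<\varepsilon^*$. The self-duality of $\Kc$ identifies this projection with the Serre dual of the inclusion $\OO(e)\to\Kc(e)$. Apply duality on $\PP_D$ and the universal coefficient theorem over the principal ideal domain $D$. They show that \eqref{edge} is the composite of a surjection
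$$\HH^{-1}(\Kc(\mu))\to\Hom_D(\HH^0(\Kc(e)),D)$$
and the transpose of $\iota:A_e\otimes_kD\to\HH^0(\Kc(e))$. This transpose is onto by the next lemma.
\end{proof}

\begin{lem}\label{split}
If $e<\varepsilon^*$, then $\iota$ is split injective.
\end{lem}

\begin{proof}
Let $Y$ be a reduced irreducible component of $X$ of dimension $r\geq1$. There is a surjective morphism $Y'\to Y$, with $Y'$ integral, quasi-compact and separated, such that
\begin{equation}\label{van}
H^q(Y',\OO(-t))=0\qquad\text{for } q<r,\ t>0 .
\end{equation}
In characteristic zero, a desingularization will do, by the Kawamata--Viehweg theorem \cite[\S4.3]{Laz}. In positive characteristic, take $Y'=\Proj\big((A/I_Y)^{+\mathrm{gr}}\big)$. Indeed, by Hochster and Huneke \cite{HH}, every homogeneous system of parameters of $A/I_Y$ is a regular sequence on its $\mathbb N$-graded absolute integral closure $(A/I_Y)^{+\mathrm{gr}}$.

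Introduce variables $\xi_1,\ldots,\xi_n$ and the truncated algebra
$$\Ac:=\bigoplus_{|\alpha|\leq r}\OO_{Y'}(-|\alpha|)\,\xi^\alpha,$$
and let $\ef$ be its ideal spanned by the terms with $\alpha\neq0$. The sections $X_i+\xi_i$ of $\Ac(1)$ define a morphism $\phi:\Spec(\Ac)\to\PP$. The pull-back of a form $u$ is its Taylor expansion to order $r$ along $Y$. It vanishes exactly when $u$ has multiplicity at least $r+1$ along $Y$.

The $h_i$ vanish on $Y_D$, so the differential of $\phi^*\Kc$ has entries in $\ef$. Hence $\phi^*\Kc(e)$ has a quotient complex $\overline\Kc$ with terms
$$\overline\Kc_p:=\phi^*\Kc_p(e)\,/\,\ef^{\,r+1-p}\phi^*\Kc_p(e),\qquad0\leq p\leq r .$$
As $e<d$, each $\overline\Kc_p$ with $p\geq1$ is a direct sum of sheaves $\OO_{Y'_D}(-t)$ with $t>0$. By \eqref{van}, we get an exact sequence
\begin{equation}\label{pure}
0\to H^0(\overline\Kc_0)\to\HH^0(\overline\Kc)\to H^r(\overline\Kc_r).
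\end{equation}
Its two outer modules are obtained from $k$-vector spaces by base change, so they are free over $D$.

Now use the maps $\Kc(e)\to\OO_{X_D}(e)$ and $\phi^*\Kc(e)\to\overline\Kc$, for all $Y$. They give a map
$$\chi:\HH^0(\Kc(e))\to\big(H^0(\OO_X(e))\otimes_kD\big)\oplus\bigoplus_Y\HH^0(\overline\Kc).$$
The composite $\chi\iota$ is the base change of the $k$-linear map $A_e\to H^0(\OO_X(e))\oplus\bigoplus_YH^0(\Ac(e))$, whose kernel is $I^*_e=0$. By \eqref{pure}, $\chi\iota$ is injective with torsion-free cokernel. The image of $\chi$ is finitely generated, so the image of $\chi\iota$ is a direct summand of it. This provides a retraction of $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $P$, take $h=g$, and set $\mu:=\nu+d$. The homology of $\Kc$ is supported on the disjoint union of $\Gamma_D$ and the closed sets $Z_D$, and $\Gamma_D$ is affine. Proposition \ref{key} thus gives
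$$Q_\mu\simeq H^0(\OO_{\Gamma_D})\oplus\bigoplus_Z\HH^0_{Z_D}(\Kc(\mu)).$$
Define
\begin{equation}\label{GZ}
G_{Z,\nu}:=\prod_PP^{\,\mathrm{length}\,\tors\HH^0_{Z_D}(\Kc(\nu+d))}.
\end{equation}
Taking lengths of torsion submodules shows that this product is finite and proves the formula. For $P=H$, the module $\tors(\Sc_\nu)_D$ has $k(\Gamma)$ as a direct summand. This gives the drop of rank at the generic point of $\Hc$, and hence at all its points.

If $Z=\{x\}$, then $Z_D$ is affine. So $\HH^0_{Z_D}(\Kc(\mu))$ is the part of $\OO_{\PP_D}/(g)$ supported over $x$. It is an extension of the free module $\OO_{X,x}\otimes_kD$ by $(N_x)_D$, whence $G_{Z,\nu}=G_x$.
\end{proof}

\section{Stabilization of the extraneous factor}\label{stab}

In this section (a) or (b) holds. Let $\Sigma\subseteq X$ be a finite set containing the isolated points, outside which $X$ is smooth in case (a) and locally a complete intersection in case (b). We keep the notation $D$, $h$, $\Kc$ of Proposition \ref{key}.

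\begin{lem}\label{vanish}
Suppose that the $h_i$ generate $\Ic_D$ at all points of $(X\setminus\Sigma)_D$, and that their zero set is the disjoint union of $X_D$ and a closed set finite over $D$. Then
$$\HH^0(\Kc(\mu))\to H^0\big((\OO_{\PP_D}/(h))(\mu)\big)$$
is bijective for $\mu\geq(n-1)(d-1)+a$.
\end{lem}

\begin{proof}
Let $\Hs_p$ be the homology sheaves of $\Kc$. By the spectral sequence $H^i(\Hs_p(\mu))\Rightarrow\HH^{i-p}(\Kc(\mu))$, it suffices to show that $H^i(\Hs_p(\mu))=0$ for $i\geq p\geq1$. Fix such $i$ and $p$.

In case (a), let $Y$ run over the reduced irreducible components of $X$ of positive dimension. In case (b), take $Y=C$; there is nothing to prove if $C$ is empty. Put $r:=\dim Y$, $c:=n-1-r$, $\omega_Y:=\mathcal{E}xt^c(\OO_Y,\omega_\PP)$ and $\Ec:=\OO(d)^s$. The hypothesis on $\mu$ gives
\begin{equation}\label{twist}
\mu+n-(c+j)d>a\qquad\text{for all }j\leq r .
\end{equation}

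Dualizing the augmentation $\Kc\to\OO_{Y_D}$ produces a map $\omega_{Y_D}(n-sd)\to\Hs_{s-c}$. Contraction with sections of $\Ec$ anticommutes with the Koszul differential, so we obtain a map
$$\psi:\ \Pc:=\bigoplus_Y\omega_{Y_D}(n-sd)\otimes{\textstyle\bigwedge^{s-c-p}}\Ec\longrightarrow\Hs_p .$$
On $(Y\setminus\Sigma)_D$, the $h_i$ give an exact sequence of vector bundles
$$0\to\Nc\to\Ec\to\Gc\to0,$$
where $\Nc$ is the normal bundle and $\Gc$ has rank $s-c$. There, the $h_i$ can be locally transformed into a regular sequence followed by zeros. Hence $\Hs_p=\bigwedge^p\Gc^\vee$ and $\omega_{Y_D}(n-sd)\simeq\det\Gc^\vee$, and $\psi$ is the surjection induced by $\bigwedge^{s-c-p}\Ec\to\bigwedge^{s-c-p}\Gc$. Thus the support of $\coker\psi$ is finite over $D$. With $\Rc:=\ker\psi$, it remains to prove that
$$H^i(\Pc(\mu))=0\qquad\text{and}\qquad H^{i+1}(\Rc(\mu))=0 .$$

The sheaf $\Pc(\mu)$ is a sum of sheaves $\omega_{Y_D}(t)$ with $t=\mu+n-(c+p)d$. Only the components with $r\geq i\geq p$ contribute to $H^i$, and for them $t>a$ by \eqref{twist}. In case (b), we have $i=1$ and $H^1(\omega_C(t))$ is dual to $H^0(\OO_C(-t))=0$. In case (a), the direct image of the canonical sheaf of a desingularization is a subsheaf of finite colength of $\omega_Y$. Its positive twists have no higher cohomology, by the Grauert--Riemenschneider and Kawamata--Viehweg theorems \cite[\S4.3]{Laz}. So $H^i(\omega_Y(t))=0$.

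The second vanishing is clear in case (b), since $i+1\geq2$. In case (a), choose a hyperplane $\Pi$ that avoids $\Sigma$ and is transversal to $X$. Its equation is a non-zero divisor on $\Rc$, so there is an exact sequence
$$H^i(\Rc(\mu+1)|_\Pi)\to H^{i+1}(\Rc(\mu))\to H^{i+1}(\Rc(\mu+1)).$$
By Serre vanishing and descending induction on $\mu$, it is enough to show that the first term is zero.

Let $Y_1:=Y\cap\Pi$. It is smooth, its normal bundle in $\Pi$ is $\Nc_1:=\Nc|_{Y_1}$, and $\omega_{Y_1}=\omega_Y(1)|_{Y_1}$. An exterior power $\bigwedge^m\Gc$ is resolved by the bundles $\Sym^j\Nc\otimes\bigwedge^{m-j}\Ec$, $j\geq0$. Hence the restriction of $\Rc(\mu+1)$ to $(Y_1)_D$ has a left resolution whose term in position $j-1\geq0$ is a sum of copies of
$$\omega_{Y_1}\otimes\Sym^j\Nc_1\big(\mu+n-(c+p+j)d\big)\otimes_kD .$$
We need $H^{i+j-1}$ of this sheaf to vanish. This is automatic unless $i+j\leq r$, and in that case the twist is positive by \eqref{twist}. We conclude by the following result of \cite[\S2.3]{EHL}, which passes from $\mathbb C$ to $k$ by the Lefschetz principle: if $Y_1$ is a smooth closed subvariety of a projective space, with normal bundle $\Nc_1$, then $H^q(\omega_{Y_1}\otimes\Sym^j\Nc_1(t))=0$ for all $q\geq1$, $j\geq0$ and $t\geq1$.
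\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $P$ and set $\mu:=\nu+d$. Proposition \ref{key} and Lemma \ref{vanish} apply to $g$ over $D$, and also to $f$ over $k$. They give
$$Q_\mu=H^0\big((\OO_{\PP_D}/(g))(\mu)\big)\qquad\text{and}\qquad(A/I)_\mu=H^0(\OO_X(\mu)).$$
By \eqref{seq},
$$(\Sc_\nu)_D\simeq H^0\big((\Ic_D/(g))(\mu)\big)\simeq H^0(\OO_{\Gamma_D})\oplus\bigoplus_{x\in\Sigma}(N_x)_D .$$
Compare ranks and lengths of torsion. All points with $\beta_x\geq n$ lie in $\Sigma$, so the theorem follows from Proposition \ref{local} below.
\end{proof}

\begin{rem}
Proposition \ref{key} and Lemma \ref{vanish}, for $D=k$, use neither the number of the $f_i$ nor the map $\lambda$. So any ideal $I$ generated in degree $d$ and satisfying (a) agrees with its saturation in degrees at least $n(d-1)+1-\varepsilon^*$. For smooth $X$, and without the term $\varepsilon^*$, this is the equigenerated case of the bound on $I$ in \cite[Theorem A]{EHL}.
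\end{rem}

\section{Description of the local factors}\label{loc}

We will use the following observation. If $\mathcal F$ is the sheaf of a graded $B$-module $M$ and $\ell\subset\PP^n$ is a general line, then $\mathcal F|_\ell$ has the same rank as $M$, and its torsion has length $\deg\Delta(M)$. Indeed, Fitting ideals commute with restriction, and $\ell$ avoids any given set of codimension two. After a general linear change of the $f_i$, we may take $\ell=\{T_2=\cdots=T_n=0\}$.

\begin{prop}\label{local}
Let $x\in X$ be a closed point such that $X$ is locally a complete intersection in a punctured neighborhood of $x$.
\begin{itemize}
\item[(i)] If $\beta_x<n$, then $\rho_x=0$ and $G_x=1$.
\item[(ii)] If $\beta_x=n$, then $\rho_x=0$ and $G_x=L_x^{\delta_x}$. Here $\delta_x\geq1$ is the length of the quotient of $\Ic_x$ by $n-1$ generic combinations of its generators. If $x$ is isolated, then $\delta_x=e_x-d_x$.
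\item[(iii)] If $\beta_x=n+1$, then $\rho_x\geq1$ is the length of the quotient of $\Ic_x$ by $n$ generic combinations of its generators. If $x$ is isolated, then
$$\deg G_x=e_x-d_x-\sum_{i=1}^{\rho_x}(2\kappa_i+1).$$
The integers $\kappa_i\geq1$ are the non-zero Kronecker indices of the pencil $T_0f_1-T_1f_0$ acting on $R/(f_2,\ldots,f_n)$, after a general linear change of the $f_i$.
\end{itemize}
\end{prop}

\begin{proof}
The module $N_x$ is supported in the fiber of $V$ over $x$, a linear space of dimension $\beta_x-1$. This proves (i). In case (ii), it shows that $\rho_x=0$ and that $G_x$ is a power of $L_x$. By the hypothesis on $x$, the part of $V_D$ over $x$ is open and closed in $V_D$, and $(N_x)_D$ is its coordinate ring. Passing to the fraction field of $D$ and using $\OO_{V_D}\simeq\Ic_D/(g)$ gives the first assertion of (iii).

For (ii), we may assume that $L_x=T_n$, so that $f_0,\ldots,f_{n-1}$ generate $\Ic_x$ minimally. For $P=T_n$, the module $(N_x)_D$ is the local ring of $V$ at the generic point of its fiber over $x$. Let $R'$ be the localization of $R[t_1,\ldots,t_{n-1}]$ at the extension of $\nn$. The computation leading to \eqref{seq}, applied to $f_0,\ldots,f_{n-1}$, identifies this local ring with $\Ic_xR'/(g_1,\ldots,g_{n-1})$. As $R'$ and $D$ have the same residue field, the exponent of $L_x$ is $\delta_x$.

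Suppose that $x$ is isolated. The fiber cone of $\Ic_x$ has dimension $n-1$, so it satisfies a non-zero homogeneous equation $\Phi(T_0,\ldots,T_{n-1})$. Since $\Phi(1,t)\neq0$, the ideal $(g_1,\ldots,g_{n-1})$ is a reduction of $\Ic_xR'$. Its colength is then $e_x$, and $\delta_x=e_x-d_x$.

We turn to the formula in (iii). For $j\gg0$, let $\mathcal F$ be the sheaf of the quotient of $(R/\nn^j)\otimes_kB$ by the elements $T_uf_v-T_vf_u$. For each $P$, the module $\mathcal F_D$ is an extension of $\OO_{X,x}\otimes_kD$ by $(N_x)_D$. So $\mathcal F$ has rank $d_x+\rho_x$, and the divisor of its torsion is given by $G_x$.

In general coordinates, $f_2,\ldots,f_n$ generate a minimal reduction of $\Ic_x$. Hence $\overline R:=R/(f_2,\ldots,f_n)$ is Gorenstein of length $e_x$, and $\mathcal F|_\ell$ is the cokernel of
$$\theta:=T_0f_1-T_1f_0:\ \overline R\otimes\OO_\ell(-1)\to\overline R\otimes\OO_\ell .$$
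Write $\coker\theta=\mathcal T\oplus\bigoplus_{i=1}^{d_x+\rho_x}\OO_\ell(\kappa_i)$, where $\mathcal T$ has length $\deg G_x$. The $\kappa_i\geq0$ are the Kronecker indices. As $\overline R$ is isomorphic to its $k$-dual, $\theta$ is self-dual, and so $\ker\theta\simeq\bigoplus\OO_\ell(-\kappa_i-1)$. Comparing degrees gives
$$e_x=\deg G_x+\sum_{i=1}^{d_x+\rho_x}(2\kappa_i+1).$$
Finally, the number of vanishing $\kappa_i$ is $\dim\Hom(\coker\theta,\OO_\ell)=\dim\overline R/(f_0,f_1)=d_x$.
\end{proof}

In case (iii), the factor $G_x$ need not split into linear forms.

\begin{exmp}
Let $A=k[x,y,z]$ and $f=(x^4z,\ x^3yz,\ xy^3z,\ y^4z+x^5)$. The map $\lambda$ is birational onto the cubic $H=T_1^3-T_0^2T_2$. There are two base points. At $(0:1:0)$ the ideal is a complete intersection. At $o=(0:0:1)$ it equals $(x^4,x^3y,xy^3,y^4)$, and its symmetric algebra has the equations
$$yT_0-xT_1,\qquad y^2T_1-x^2T_2,\qquad xT_3-yT_2-x^2T_0 .$$
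Put $G:=T_0T_3-T_1T_2$. For $P\neq G$, the first and third equations generate $(x,y)$ near $o$, so $(N_o)_D=D$. For $P=G$, we get $y=t_1x$, $x^2=0$ and $(t_3-t_1t_2)x=0$, so $(N_o)_D=D\oplus D/(G)$. Thus, for all $\nu\geq\eta$, the matrix $\MM_\nu$ has corank one and $\Delta(\Sc_\nu)=HG$. The extraneous factor is a smooth quadric. Here $e_o=16$, $d_o=11$ and $\kappa_1=1$.
\end{exmp}

\section{Optimality of the degree bound}\label{sharp}

We first show that $\eta^*$ cannot be lowered, whatever the dimension of $X$. The condition $\indeg(I^*)<d$ below holds for any fixed $X$ once $d$ is large. The residue argument is that of the Cayley--Bacharach theorem with excess vanishing \cite{EL}.

\begin{prop}\label{opt}
Suppose that $X$ is smooth, that $\indeg(I^*)<d$, and that $k$ has characteristic zero or $\dim X\leq1$. Then $\Delta(\Sc_\nu)=H^{\deg(\lambda)}$ for $\nu\geq\eta^*$, while $H^{\deg(\lambda)}$ does not divide $\Delta(\Sc_{\eta^*-1})$.
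\end{prop}

\begin{proof}
The first claim follows from Theorem \ref{B}. Let $\nu:=\eta^*-1$ and $\mu:=\nu+d$, so that $\mu\geq(n-1)(d-1)$. Choose a non-zero form $u\in I^*$ of degree $\varepsilon^*$.

The variety $\Gamma=V$ is the blow-up of $\PP$ along $X$. Let $E_Y$ be the exceptional divisor over a component $Y$, and $\Lc:=\pi^*\OO(1)=\OO(d)(-\sum E_Y)$. Then
$$\omega_\Gamma\otimes\Lc^{n-1}=\OO(\nu+\varepsilon^*)\Big(-\sum_Y(\dim Y+1)E_Y\Big),$$
so $uA_\nu$ consists of sections of this bundle.

For a general line $\ell=\{T_2=\cdots=T_n=0\}$, the scheme $\Xi:=\pi^{-1}(\ell)\subset\Gamma$ is finite of length $\deg(\lambda)\deg(H)$. It avoids the $E_Y$ and the zeros of $u$, and we view it in $\PP$. It is cut out on $\Gamma$ by $n-1$ sections of $\Lc$. Their Koszul complex gives the trace
$$H^0(\omega_\Gamma\otimes\Lc^{n-1}|_\Xi)\to H^{n-1}(\omega_\Gamma)=k,$$
which is non-zero and vanishes on restrictions of global sections. Since $u$ is a unit on $\Xi$, we obtain
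\begin{equation}\label{CB}
\dim(A/I_\Xi)_\nu<\deg(\lambda)\deg(H).
\end{equation}

The ideal $\af:=(f_2,\ldots,f_n)$ defines the disjoint union of $X$ and $\Xi$. By Proposition \ref{key} with $s=n-1$ and Lemma \ref{vanish}, it agrees with its saturation in degree $\mu$. Therefore $(I_\Xi)_\nu I_d\subseteq\af$. By \eqref{seq} and the observation opening Section \ref{loc}, $\deg\Delta(\Sc_\nu)$ is the length of the torsion of the cokernel of
$$T_0f_1-T_1f_0:\ A_\nu\otimes\OO_\ell(-1)\to(A/\af)_\mu\otimes\OO_\ell .$$
This map has linear entries, so that length is at most its rank. The map kills $(I_\Xi)_\nu$, and \eqref{CB} gives $\deg\Delta(\Sc_\nu)<\deg(\lambda)\deg(H)$.
\end{proof}

Next we show that a one-dimensional singular locus can delay the stabilization. The base curve below is of the kind used by Caviglia to produce ideals of large regularity; see the introduction of \cite{EHL}.

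\begin{prop}\label{line}
Let $A=k[x,y,z,w]$, $d\geq4$, $b:=d-2$, $F:=xz^b-yw^b$ and
$$f=(x^d,\ x^{d-1}y,\ y^d,\ zF,\ wF).$$
Then $X$ is locally a complete intersection, $\eta^*=2d-3$, and $\Delta(\Sc_\nu)=H^{d-1}$ for $\nu\geq d(d-2)$. For $\eta^*\leq\nu<(d-1)(d-2)$, the module $\Sc_\nu$ is torsion and $\Delta(\Sc_\nu)$ is divisible by $T_0T_3^b-T_1T_4^b$.
\end{prop}

\begin{proof}
The map $\lambda$ determines $y/x$, $w/z$ and $(z/x)^{d-1}$. So it has degree $d-1$ onto the hypersurface $H=T_1^d-T_0^{d-1}T_2$. The scheme $X$ is supported on the line $x=y=0$. It is defined by $(F,y^d)$ where $z\neq0$ and by $(F,x^d)$ where $w\neq0$.

The part of $A/(F)$ of degree $j$ in $(x,y)$ is isomorphic to the ideal $(z^b,w^b)^j$ of $k[z,w]$. Hence $I_X=(F)+(x,y)^d$, and the direct image of $\OO_X$ on the $(z,w)$-line is $\bigoplus_{j<d}\OO(j(b-1))$. As $F$ has multiplicity one along the line, $\varepsilon^*=d$ and $\eta^*=2d-3$. Also $a=(d-1)(d-3)$, so Theorem \ref{B}(b) applies for $\nu\geq d(d-2)$.

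Among the equations of $\Sc$ are
$$yT_0-xT_1,\quad wT_3-zT_4,\quad y^{d-1}T_1-x^{d-1}T_2,\quad z^{d-1}T_0-zw^bT_1-x^{d-1}T_3 .$$
At a general point $T$, they define the algebra $k[x,z]/(x^{d-1},z^{d-1})$. So $\Sc_\nu$ is torsion for $\nu\geq2d-3$.

Let $(a_0,\ldots,a_4)$ be a syzygy of degree $\nu<(d-1)b$, and put $\bar a_i:=a_i(0,0,z,w)$. The terms of degree one in $(x,y)$ give $z\bar a_3+w\bar a_4=0$. Now substitute $(x,y)=(tw^b,tz^b)$, divide by $t^d$ and set $t=0$. This gives
$$\bar a_0w^{bd}+\bar a_1w^{b(d-1)}z^b+\bar a_2z^{bd}=0 .$$
For degree reasons $\bar a_2=0$, and then $(\bar a_0,\bar a_1)$ is a multiple of $(z^b,-w^b)$. Thus $\sum\bar a_iT_i$ lies in the ideal $(wT_3-zT_4,\ z^bT_0-w^bT_1)$. At a general point $T$ of the irreducible hypersurface $T_0T_3^b=T_1T_4^b$, evaluation at $(0,0,T_3,T_4)$ is therefore a non-zero linear form on $A_\nu$ that kills all columns of $\MM_\nu$.
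\end{proof}

Finally, we return to the setting of Theorem \ref{old}. It is expected in \cite[Remark 4]{BCJ} that $\Sc_{\eta-1}$ is never a torsion module when the $f_i$ are linearly independent. The answer depends on $n$.

\begin{prop}\label{below}
Assume the hypotheses of Theorem \ref{old}, with $n\geq3$ and the $f_i$ linearly independent. If $\indeg(I_X)<d$, or if $n=3$, then $\Sc_\nu$ has positive rank for all $0\leq\nu<\eta$. For every $n\geq4$ there is an example in which $\Sc_{\eta-1}$ is a torsion module.
\end{prop}

\begin{proof}
Put $\varepsilon:=\indeg(I_X)$ and $\sigma:=n(d-1)$. In general coordinates, $J:=(f_1,\ldots,f_n)$ has saturation $I_X$, and \eqref{seq} shows that $\rank(\Sc_\nu)=\dim(I/J)_{\nu+d}$. The module $I/J$ is cyclic, so it suffices to prove that $I_{\sigma-\varepsilon}\neq J_{\sigma-\varepsilon}$.

Let $W:=I_X/J$, and let $H_p$ be the Koszul homology of $f$, with differential $\partial$. We have $H_3=0$. The module $H_2$ is zero or a canonical module, so $H^0_\mm(H_2)=0$. We use the dualities of graded $A$-modules
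$$H^0_\mm(A/I)_j^*\simeq H^0_\mm(H_1)_{\sigma+d-j},\qquad W_j^*\simeq W_{\sigma-j}.$$
The first holds for any $n+1$ forms of degree $d$ with finitely many common zeros \cite[proof of Lemma 1]{BC}; see also \cite[\S2]{BCS}. The second is the first one for $(0,f_1,\ldots,f_n)$.

Suppose that $\varepsilon<d$ and $I_{\sigma-\varepsilon}=J_{\sigma-\varepsilon}$. Then $U:=H^0_\mm(H_1)_{d+\varepsilon}$ has the same dimension as $W_\varepsilon=(I_X)_\varepsilon\neq0$. There are no boundaries in this degree, so $U$ is a space of syzygies. They are boundaries locally on the punctured spectrum, hence their coefficients lie in $(I_X)_\varepsilon$.

For $u,u'\in U$, the cycle $u\wedge u'$ is locally a boundary. As $H^0_\mm(H_2)=0$, it equals $\partial v$, where $v$ has coefficients of degree $2\varepsilon-d<\varepsilon$. Locally $u=\partial w$, and $v-w\wedge u'$ is a $3$-cycle, hence a boundary. So the coefficients of $v$ lie in $I_X$, which forces $v=0$. It follows that $U=U_0\cdot(z_0,\ldots,z_n)$, for a space of forms $U_0$ and a syzygy $z$ with coprime entries. For each $z_i\neq0$ we have $z_iU_0=(I_X)_\varepsilon$, by dimension. Taking gcds shows that the non-zero $z_i$ are proportional, hence constant. This contradicts the independence of the $f_i$.

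Suppose now that $n=3$ and $\varepsilon=d$. Let $I_X$ have $s$ minimal generators of degree $d$, and $q$ others of degrees $\alpha_i>d$. By the Hilbert--Burch theorem, there are $s+q-1$ relations, of degrees $\gamma_j>d$, and $\sum\gamma_j=sd+\sum\alpha_i$. The finite length module $W/AW_d$ is the cokernel of a map $\bigoplus A(-\gamma_j)\to\bigoplus A(-\alpha_i)$.

If $q>0$, the Buchsbaum--Rim complex of this map \cite[\S A2.6]{Eis} has homology of finite length. Its term $C_3$ is generated in degrees at most
$$\sum\gamma_j-(s-3)d-\sum\alpha_i-\min\alpha_i\leq2d-1 .$$
As $W/AW_d$ is a subquotient of $H^3_\mm(C_3)$, it vanishes in degree $2d-3=\sigma-d$. So $W_{2d-3}=A_{d-3}W_d$, which is also true if $q=0$. The class of $f_0$ in $W_d$ is non-zero, so it pairs non-trivially with $A_{d-3}W_d$. Hence $A_{d-3}f_0\not\subseteq J$, as required.

For $n\geq4$, put $\varphi:=X_1^4+X_3^4+X_1X_2X_3X_4$ and take
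$$f=(X_1^2X_3^2,\ X_1^2X_4^2,\ X_2^2X_3^2,\ X_2^2X_4^2,\ \varphi,\ X_5^4,\ldots,X_n^4).$$
The base scheme is the disjoint union of the complete intersections
$$(X_1^2,X_2^2,\varphi,X_5^4,\ldots,X_n^4)\qquad\text{and}\qquad(X_3^2,X_4^2,\varphi,X_5^4,\ldots,X_n^4).$$
Its degree $2\cdot4^{n-2}$ is less than $4^{n-1}$, so $\lambda$ is generically finite. The two ideals have no common non-zero element of degree less than $4$. Hence $\varepsilon=4$ and $\eta=3n-7$.

At a general point $T$, the four quadratic syzygies of $f_0,\ldots,f_3$ span $X_1^2,\ldots,X_4^2$. The Koszul syzygies then give $\varphi$ and the $X_j^4$. So the fiber of $\Sc$ is a quotient of
$$A/(X_1^2,\ldots,X_4^2,\ X_1X_2X_3X_4,\ X_5^4,\ldots,X_n^4),$$
which vanishes in degree $3n-8=\eta-1$.
\end{proof}

Characteristic zero is essential to our argument only in case (a) of Lemma \ref{vanish}. This leaves a question that we have not decided: does the conclusion of Theorem \ref{B} hold in positive characteristic for smooth base loci of dimension at least two?

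\end{document}
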